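\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title{Continuous representations of semiorders and interval orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the semiorders on an arbitrary topological space which have a continuous Scott--Suppes representation, that is, a continuous real function $u$ such that $x<y$ if and only if $u(x)+1<u(y)$. No connectedness, boundedness or compatibility hypothesis is made. The main condition is that some explicit pairs of sets, obtained from the order by iterating a shift, be completely separated. The same proof handles semicontinuous and nondecreasing representations. We deduce an open gap lemma with a threshold for all subsets of the line, and a criterion for an interval order to be represented by two continuous functions. On a topological group the shifts give no obstruction. We also answer two questions of Pouzet and Zaguia on threshold groups.
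\end{abstract}
\maketitle

\section{Introduction}

Our subject is the role of topology in the numerical representation of a semiorder. Luce \cite{luce} used semiorders to describe an individual who prefers $y$ to $x$ only when the utility of $y$ exceeds that of $x$ by a noticeable amount. Scott and Suppes \cite{ss} proved that on a finite set this amount can be taken constant: there is a real function $u$ such that
\begin{equation}\label{eq:rep}
x<y\iff u(x)+1<u(y).
\end{equation}
The infinite semiorders having such a representation were determined in \cite{manders,bg} in the countable case, and by Candeal and Indur\'ain \cite{ci} in general; see also \cite{bp}. Pouzet and Zaguia \cite{pz} showed that every semiorder has a representation with a constant threshold if the reals are replaced by a suitable totally ordered abelian group.

In most applications the stimuli or the commodities form a topological space $X$, and one wants $u$ to be continuous. Without a threshold the question was settled by Debreu \cite{debreu}, whose open gap lemma closes the gaps of $u(X)$ which cause discontinuities. With a threshold, closing a gap at $r$ may force us to close gaps at $r\pm1, r\pm2,\dots$, and this may destroy \eqref{eq:rep}. To our knowledge, the problem of characterizing the semiorders with a continuous representation has remained open.

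We solve this problem for all topological spaces (Theorem \ref{thm:main}). Each comparability $x<y$ provides two pairs of sets which every representation must keep at a positive distance. We define a shift which moves a pair up or down by one threshold without decreasing this distance. A representable semiorder has a continuous representation exactly when the sets $\{z:z<x\}$ and $\{z:x<z\}$ are cozero sets and all the shifted pairs are completely separated. In a metric space the criterion involves only the order and the closure operator. For interval orders and their representation by two continuous functions, one shift suffices and the criterion becomes very simple (Theorem \ref{thm:interval}). We end with semiordered groups. There the condition on shifts is automatic. We also show that free groups carry a threshold order which is not total, while some finitely generated totally ordered groups do not. Both points were left open in \cite{pz}.

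Continuous representations of semiorders were studied by Gensemer \cite{gensemer} under a connectedness hypothesis. Necessary conditions, which are not sufficient, are given in \cite{egi}; see also \cite{cciz}, and \cite{gi} for a reformulation in terms of the existence of scales. The closest work is that of Estevan \cite{estevan}. He gives a characterization under two hypotheses: the semiorder is bounded (it has no infinite chain), and the topology is compatible with it (it does not distinguish two elements which the order does not distinguish). The idea of transporting a discontinuity by whole thresholds is present in his adjoint nets. We need neither hypothesis, and we do not repair a given representation gap by gap. We build $u$ as the sum of a doubly infinite sequence of functions, each obtained from its neighbour by an insertion lemma. For interval orders, connected spaces are treated in \cite{chateauneuf} and compatible topologies in \cite{begi}. The general characterization of Bosi and Estevan \cite{be} assumes that each comparability is already witnessed by a pair of continuous functions which almost represents the order. We borrow from there the device of averaging countably many weak representations.

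Section \ref{sec:pre} contains the definitions, and Section \ref{sec:results} the statements. The proofs occupy the five remaining sections.

\section{Prerequisite}\label{sec:pre}

\subsection{Semiorders, trace, representations}
Let $P=(X,\leq)$ be a nonempty poset. Set $D(y):=\{x:x<y\}$ and $U(x):=\{y:x<y\}$. The order is an \emph{interval order} if $P$ does not embed $2\oplus2$, the direct sum of two $2$-element chains. In this case the sets $D(y)$ form a chain under inclusion, and so do the sets $U(x)$. It is a \emph{semiorder} if in addition $P$ does not embed $3\oplus 1$.

Set $x\leq_{pred}y$ if $D(x)\subseteq D(y)$, and $x\leq_{succ}y$ if $U(y)\subseteq U(x)$. The intersection $\preceq$ of these quasi-orders is the \emph{trace}. The order is a semiorder if and only if its trace is total \cite[Lemma 2]{pz}. Unless stated otherwise, $P$ is a semiorder. The strict part of the trace is then given by
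\begin{equation}\label{eq:trace}
x\prec x'\iff \text{for some $z$, either } (x<z \text{ and } x'\not<z) \text{ or } (z<x' \text{ and } z\not<x).
\end{equation}
In particular $x<x'$ implies $x\prec x'$. Two elements are \emph{twins} if they are equivalent for $\preceq$.

The words \emph{initial segment}, \emph{final segment}, \emph{greatest} and \emph{least} refer to $\preceq$. The words \emph{maximal}, \emph{minimal} and \emph{antichain} refer to $\leq$. Thus a segment is a union of classes of twins, $D(y)$ is an initial segment and $U(x)$ is a final segment. We set
\[
\dn x:=\{x\}\cup\{z:z\prec x\},\qquad \up x:=\{x\}\cup\{z:x\prec z\}.
\]
Note that these two sets do not contain the other twins of $x$.

A \emph{representation} of $P$ is a function $u:X\to\RR$ satisfying \eqref{eq:rep}. A \emph{weak representation} is a function $u$ such that
\[
x<y\Rightarrow u(x)+1\leq u(y)\qquad\text{and}\qquad x\not<y\Rightarrow u(y)\leq u(x)+1.
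\]
A function $f$ is \emph{monotone} if $x\prec x'$ implies $f(x)\leq f(x')$. It need not be constant on twins. By \eqref{eq:trace}, weak representations are monotone, and representations are strictly so.

Following \cite{ci}, $P$ is \emph{regular} if it embeds neither $\omega+1$ nor $1+\omega^*$. It is \emph{s-separable} if there is a countable set $Q\subseteq X$ such that, whenever $x<y$, some $q,q'\in Q$ satisfy $x\preceq q<y$ and $x<q'\preceq y$.

\subsection{Separations}
Two subsets $A,B$ of a topological space are \emph{completely separated} if some continuous function is $0$ on $A$ and $1$ on $B$. A \emph{cozero set} is a set $\{f\neq0\}$ with $f$ continuous. In a metrizable space, the first notion means that $\overline A\cap\overline B=\varnothing$, and the cozero sets are the open sets. Our proofs use only three properties of complete separation, which we now isolate.

Let $\perp$ be a relation between subsets of $X$, not necessarily symmetric. A pair $(A,B)$ is \emph{separated} if $A\perp B$. The \emph{level pairs} of $f:X\to\RR$ are the pairs $(\{f\leq s\},\{f\geq t\})$ with $s<t$. The function $f$ is \emph{admissible} if its level pairs are separated. It \emph{separates} $(A,B)$ if it maps $X$ into $[0,1]$, is $0$ on $A$ and is $1$ on $B$. We call $\perp$ a \emph{separation} if:
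\begin{enumerate}[(S1)]
\item $\varnothing\perp X$ and $X\perp\varnothing$;
\item $A\cup A'\perp B$ iff $A\perp B$ and $A'\perp B$; and $A\perp B\cup B'$ iff $A\perp B$ and $A\perp B'$;
\item if $A\perp B$, then some admissible function separates $(A,B)$.
\end{enumerate}
This is a form of the classical notion of quasi-proximity \cite{fl}. Separated sets are disjoint, and $\perp$ induces a separation on every subset of $X$.

Here are the examples we have in mind. On a topological space, let $\mathcal C$ be the class of continuous functions, or of upper semicontinuous functions, or of continuous functions which are nondecreasing for some given quasi-order. Set $A\perp B$ if a member of $\mathcal C$ separates $(A,B)$. This is a separation, and members of $\mathcal C$ are admissible. Conversely, admissible functions belong to $\mathcal C$. Indeed, $A\perp B$ implies $A\cap\overline B=\varnothing$, which gives upper semicontinuity. In the first and third cases it implies $\overline A\cap B=\varnothing$, and in the third it implies that no element of $B$ is below an element of $A$. \emph{On a topological space, $\perp$ is complete separation unless we say otherwise.}

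\begin{lemma}\label{lem:admissible}
The admissible functions contain the constants and are closed under $\max$, $\min$ and increasing affine maps. The sum of two bounded admissible functions is admissible.
\end{lemma}
\begin{proof}
If $(S,T)$ and $(S',T')$ are the level pairs of $f$ and $g$ at $s<t$, then those of $\max(f,g)$ and $\min(f,g)$ are $(S\cap S',T\cup T')$ and $(S\cup S',T\cap T')$. The first assertion follows. For the second, partition $X$ into finitely many cells on which $f$ and $g$ vary by at most $(t-s)/5$. If a cell $E$ meets $\{f+g\leq s\}$ and a cell $E'$ meets $\{f+g\geq t\}$, then $\sup_Ef<\inf_{E'}f$ or $\sup_Eg<\inf_{E'}g$. Hence $E\perp E'$, and (S2) applies.
\end{proof}

We write $\theta(r):=\max(0,\min(1,r))$, and $1_B$ for the characteristic function of $B$.

\subsection{Basic pairs and their shifts}
Let $\perp$ be a separation on $X$. The two following definitions are the main ones of this paper.

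\begin{definition}
The \emph{basic pairs} of $P$ are the pairs
\[
(\dn x,\ X\setminus D(y))\qquad\text{and}\qquad (X\setminus U(x),\ \up y),\qquad\text{where } x<y.
\]
\end{definition}

\begin{definition}
The \emph{upward shift} $(A_1,B_1)$ and the \emph{downward shift} $(A_{-1},B_{-1})$ of a pair $(A,B)$ of subsets of $X$ are defined by
\begin{align*}
A_1&:=\{y: A\not\perp X\setminus D(y)\}, & B_1&:=\{y: D(y)\not\perp B\},\\
A_{-1}&:=\{x: A\not\perp U(x)\}, & B_{-1}&:=\{x: X\setminus U(x)\not\perp B\}.
\end{align*}
For $n\geq0$, the pair $(A_n,B_n)$ results from $(A,B)$ by $n$ upward shifts, and $(A_{-n},B_{-n})$ by $n$ downward shifts. The pair $(A,B)$ is \emph{stable} if $A_n\perp B_n$ for all $n\in\ZZ$.
\end{definition}

Informally, the elements of $A_1$ are forced to lie at most one threshold above the top of $A$, and those of $B_1$ at least one threshold above the bottom of $B$.

These notions have a duality. Reverse the order, reverse $\perp$, exchange the two members of each pair and replace each function $f$ by $1-f$. This exchanges the two kinds of basic pairs and the two shifts.

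\section{Presentation of the main results}\label{sec:results}

\subsection{Semiorders with a continuous representation}

\begin{theorem}\label{thm:main}
A semiorder on a topological space $X$ has a continuous representation if and only if:
\begin{enumerate}[(a)]
\item it is regular and s-separable;
\item $D(x)$ and $U(x)$ are cozero sets for every $x\in X$;
\item for every basic pair $(A,B)$ and every $n\in\ZZ$, the sets $A_n$ and $B_n$ are completely separated.
\end{enumerate}
\end{theorem}

For the discrete topology $(b)$ and $(c)$ always hold. Indeed, if $a\preceq b$ for all $a\in A$ and $b\in B$, then each of the two shifts of $(A,B)$ consists of an initial and a final segment which are disjoint. So this case is the theorem of Candeal and Indur\'ain, that $(a)$ characterizes the representable semiorders.

Cozero sets cannot be avoided in general. Add to a space an isolated point, placed above the elements of a set $O$, with no other comparability. The result has a continuous representation exactly when $O$ is a cozero set. In the two settings usually considered, however, no function appears in the criterion.

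\begin{corollary}\label{cor:metric}
A semiorder on a separable metrizable space has a continuous representation if and only if it is regular, the sets $D(x)$ and $U(x)$ are open, and $\overline{A_n}\cap\overline{B_n}=\varnothing$ for every basic pair $(A,B)$ and every $n\in\ZZ$.
\end{corollary}

\begin{corollary}\label{cor:compatible}
Suppose that twins have the same neighbourhoods. Then Theorem \ref{thm:main} remains true if cozero sets are replaced by open sets, and if complete separation is replaced by disjointness of the closures, both in $(c)$ and in the definition of the shifts.
\end{corollary}

The hypothesis of Corollary \ref{cor:compatible} is the compatibility assumed in \cite{estevan}. No value of $n$ can be omitted from condition $(c)$ on the strength of the basic pairs and the other shifts:

\begin{proposition}\label{prop:sharp}
For every integer $n\neq0$ there is a semiorder on a space homeomorphic to a subspace of $\RR$ which satisfies $(a)$ and $(b)$, and for which $(c)$ fails at $n$ and at no other integer.
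\end{proposition}

\subsection{Other classes of functions and the open gap lemma}
Theorem \ref{thm:main} is the case of complete separation in the following result.

\begin{theorem}\label{thm:general}
Let $\perp$ be a separation on a set $X$. A semiorder on $X$ has an admissible representation if and only if:
\begin{enumerate}[(a)]
\item it is regular and s-separable;
\item for every $x$ there are admissible $f,g$ with $D(x)=\{f<0\}$ and $U(x)=\{g>0\}$;
\item every basic pair is stable.
\end{enumerate}
\end{theorem}

This also characterizes the existence of an upper semicontinuous representation. There $A\perp B$ means $A\cap\overline B=\varnothing$, and $(b)$ says that $D(x)$ is open and $U(x)$ is an $F_\sigma$. The case of continuous nondecreasing functions leads to a threshold version of Debreu's lemma.

A \emph{gap} of $T\subseteq\RR$ is a maximal nondegenerate interval which is disjoint from $T$ and lies between two elements of $T$. Debreu's lemma \cite{debreu} states that for every $S\subseteq\RR$ there is a strictly increasing $\gamma:S\to\RR$ such that all gaps of $\gamma(S)$ are open. A strictly increasing function on $S$ is continuous for the order topology of $S$ exactly when its range has no half-open gap. Estevan \cite{estevan} asks when these gaps can be removed while keeping the threshold, and treats bounded sets. In the next statement $<$ is the order of the reals, and $S_{\leq r}$, $S_{\geq r}$ are the intersections of $S$ with closed half-lines.

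\begin{theorem}\label{thm:gap}
Equip $S\subseteq\RR$ with its order topology and with the semiorder $x+1<y$. The following properties are equivalent.
\begin{enumerate}[(i)]
\item There is a strictly increasing $g:S\to\RR$ such that $g(S)$ has no half-open gap and $x+1<y\iff g(x)+1<g(y)$.
\item For all $x,y\in S$, the pair $(S_{\leq x},S_{\geq y})$ is stable if $x<y$, and the pairs $(S_{\leq x},S_{\geq y-1})$ and $(S_{\leq x+1},S_{\geq y})$ are stable if $x+1<y$.
\end{enumerate}
\end{theorem}

\subsection{Interval orders}
An \emph{interval representation} of a poset is a pair $(u,v)$ of real functions such that $x<y\iff v(x)<u(y)$. Set
\[
L(x):=\{z:U(x)\subsetneq U(z)\},\qquad R(y):=\{z:D(y)\subsetneq D(z)\}.
\]
A comparability $x<y$ is a \emph{nose} if every element of $D(y)$ is less than every element of $U(x)$.

\begin{theorem}\label{thm:interval}
An interval order on a topological space $X$ has an interval representation by two continuous functions if and only if:
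\begin{enumerate}[(a)]
\item it has an interval representation;
\item $D(x)$ and $U(x)$ are cozero sets for every $x$;
\item $L(x)\perp X\setminus D(y)$ and $X\setminus U(x)\perp R(y)$ whenever $x<y$;
\item for every nose $x<y$, at least one of the sets $D(y)$, $U(x)$ is closed.
\end{enumerate}
If $X$ has a countable base, $(a)$ can be omitted.
\end{theorem}

On a separable metric space, the conditions are therefore that the sets $D(x)$ and $U(x)$ be open, that $\overline{L(x)}\subseteq D(y)$ and $\overline{R(y)}\subseteq U(x)$ for $x<y$, and $(d)$.

\subsection{Semiordered groups}
An order on a group is \emph{compatible} if left and right translations preserve it. We write groups multiplicatively, with neutral element $e$. Pouzet and Zaguia observed that a compatible interval order is automatically a semiorder. Condition $(c)$ of Theorem \ref{thm:main} is automatic too.

\begin{theorem}\label{thm:topgroup}
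A compatible semiorder on a topological group has a continuous representation if and only if it has a representation and $U(e)$ is open.
\end{theorem}

A \emph{threshold order} is an order for which $\leq_{pred}$ and $\leq_{succ}$ are one and the same total order. In \cite{pz} it is asked whether free groups have a compatible threshold order which is not total, and (Problem 2) whether all finitely generated totally ordered groups do. The answers, which do not depend on the previous results, are as follows.

\begin{theorem}\label{thm:threshold}
Free groups of rank at least $2$ and the Thompson group $\FF$ have a compatible threshold order which is not total. The Baumslag--Solitar group $BS(1,2)$, which has two generators and is totally orderable, has none.
\end{theorem}

Section \ref{sec:shifts} proves the necessity of the conditions in Theorem \ref{thm:general}. Section \ref{sec:stable} contains the insertion lemma, and Section \ref{sec:ladders} the proof of sufficiency. The consequences are derived in Section \ref{sec:consequences}, and groups are treated in Section \ref{sec:groups}.

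\section{Some general properties of shifts}\label{sec:shifts}

Let $\perp$ be a separation on $X$. Inclusion of pairs is understood member by member. We use the following immediate facts throughout.
\begin{itemize}
\item For $n\neq0$, $A_n$ is an initial segment and $B_n$ is a final segment.
\item $A_n$ depends only on $A$, and $B_n$ only on $B$. By (S1) and (S2), the maps $A\mapsto A_n$ and $B\mapsto B_n$ preserve the empty set, finite unions and inclusions. Hence a pair with an empty member is stable, and so is a pair included in a stable pair.
\item If $a\in A$ and $a\not<y$, then $y\in A_1$. If $b\in B$ and $b<y$, then $y\in B_1$.
\end{itemize}

\begin{lemma}\label{lem:shift}
Let $u$ be an admissible weak representation and $s,t\in\RR$. If $u\leq s$ on $A$ and $u\geq t$ on $B$, then $u\leq s+n$ on $A_n$ and $u\geq t+n$ on $B_n$ for all $n\in\ZZ$. In particular $(A,B)$ is stable if $s<t$.
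\end{lemma}
\begin{proof}
By induction and duality it suffices to treat $n=1$. We have $u\leq u(y)-1$ on $D(y)$ and $u\geq u(y)-1$ on $X\setminus D(y)$. So $u(y)>s+1$ implies $A\perp X\setminus D(y)$, that is $y\notin A_1$. Similarly $u(y)<t+1$ implies $D(y)\perp B$, that is $y\notin B_1$.
\end{proof}

\begin{lemma}\label{lem:necessary}
A semiorder with a representation $u$ satisfies $(a)$ of Theorem \ref{thm:general}. If $u$ is admissible, it also satisfies $(b)$ and $(c)$.
\end{lemma}
\begin{proof}
The first assertion is known \cite{ci}; we recall the argument. Regularity is clear. Let $Q_0$ be countable with $u(Q_0)$ dense in $u(X)$. Suppose that $D(y)$ has no greatest element and let $x\in D(y)$. There are $x\prec x'\prec x''$ in $D(y)$, so some $q\in Q_0$ satisfies $u(x)<u(q)<u(x'')$. Then $x\preceq q<y$. To each set of the form $D(y)$ having a greatest element $x$, associate one interval $]u(x)+1,u(y)[$. These intervals are nonempty and pairwise disjoint, so there are countably many such sets. Add to $Q_0$ a greatest element of each, and proceed dually with the sets $U(x)$.

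For $(b)$, note that $D(x)=\{u<u(x)-1\}$ and $U(x)=\{u>u(x)+1\}$. For $(c)$, let $x<y$. Then $u\leq u(x)$ on $\dn x$, and $u\geq u(y)-1>u(x)$ on $X\setminus D(y)$. So Lemma \ref{lem:shift} applies. The other basic pair is dual.
\end{proof}

\begin{lemma}\label{lem:tracepair}
If $x\prec x'$, then $(\dn x,\up x')$ is included in a basic pair.
\end{lemma}
\begin{proof}
Take $z$ as in \eqref{eq:trace}. The basic pair is $(\dn x,X\setminus D(z))$ in the first case and $(X\setminus U(z),\up x')$ in the second.
\end{proof}

\section{Stable functions and an insertion lemma}\label{sec:stable}

In this section we assume $(b)$ and $(c)$ of Theorem \ref{thm:general}.

A pair is \emph{up-stable} if $A_n\perp B_n$ for all $n\geq0$, and \emph{down-stable} if this holds for all $n\leq 0$. A function is \emph{stable}, \emph{up-stable} or \emph{down-stable} if all its level pairs are. Such a function is admissible. For a function into $[0,1]$ only the level pairs with $0\leq s<t\leq1$ matter, since the others have an empty member. We call them \emph{proper}. If $h$ separates $(A,B)$, every proper level pair of $h$ includes $(A,B)$.

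The next three lemmas are analogues of Urysohn's lemma.

\begin{lemma}\label{lem:end}
If $x$ is a greatest element of $D(y)$, there is a stable function $h$ which separates $(\dn x,X\setminus D(y))$ and satisfies $h<1$ on $D(y)$.
\end{lemma}
\begin{proof}
Set $A:=\dn x$ and $B:=X\setminus D(y)$. If $D(y)\perp B$, let $h:=1_B$. Otherwise let $h:=\min(h',\theta(f+1))$, where $h'$ is an admissible function separating $(A,B)$ and $f$ is an admissible function with $D(y)=\{f<0\}$. In both cases $h$ is admissible and has the required values.

Let $(S,T)$ be a proper level pair of $h$. It is separated, so $S\perp B$ and $A\perp T$. Since $(A,B)$ is stable, it suffices to prove that the two shifts of $(S,T)$ are included in those of $(A,B)$. In the definition of the shifts, the first member is compared only with final segments and the second only with initial segments.

Let $F$ be a final segment with $S\not\perp F$. Then $F\not\subseteq B$, so $F$ meets $D(y)$ and thus contains $x$. Hence $A\not\perp F$.

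Let $I$ be an initial segment with $I\not\perp T$. If $D(y)\perp B$, then $T=B$, so $I\not\perp B$. Suppose that $D(y)\not\perp B$. Since $I\not\subseteq A$, some $z\in I$ satisfies $x\preceq z$. Hence $D(y)\subseteq I$, and again $I\not\perp B$.
\end{proof}

\begin{lemma}\label{lem:two}
If $x\prec x'$, some stable function separates $(\dn x,\up x')$.
\end{lemma}
\begin{proof}
Suppose first that there are $p,q$ with $x\preceq p\prec q\preceq x'$ and with no element strictly between $p$ and $q$. We take $p=x$ if these two are twins, and likewise $q=x'$. Then $(\dn x,\up x')$ is included in $(\dn p,\up q)$. By \eqref{eq:trace} and duality we may assume that $p<z$ and $q\not<z$ for some $z$. Then $p$ is a greatest element of $D(z)$ and $\up q\subseteq X\setminus D(z)$. So Lemma \ref{lem:end} applies.

Otherwise we can choose elements $x_r$, indexed by the dyadic numbers $r\in[0,1]$, with $x_0=x$, $x_1=x'$ and $x_r\prec x_{r'}$ for $r<r'$. The function $h(z):=\sup(\{0\}\cup\{r:x_r\preceq z\})$ separates $(\dn x,\up x')$. If $s<r<r'<t$, its level pair at $s,t$ is included in $(\dn x_r,\up x_{r'})$. This pair is stable by Lemma \ref{lem:tracepair}.
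\end{proof}

\begin{lemma}\label{lem:urysohn}
Let $A$ be an initial segment and $B$ a final segment. If $(A,B)$ is up-stable, some up-stable function separates it.
\end{lemma}
\begin{proof}
Let $M:=X\setminus(A\cup B)$. If $M$ is empty, take $1_B$. If $M$ contains elements $x\prec x'$, then $A\subseteq\dn x$ and $B\subseteq\up x'$, and Lemma \ref{lem:two} applies. So we may assume that $M$ is the class of twins of some element $m$. Set $V:=U(m)$. Then
\begin{equation}\label{eq:class}
X\setminus B\subseteq D(y)\ \text{ if } y\in V,\qquad D(y)\subseteq A\ \text{ if } y\notin V.
\end{equation}
If a separated pair $(S,T)$ includes $(A,B)$, then $S\perp B$ and $A\perp T$, so \eqref{eq:class} gives
\begin{equation}\label{eq:V}
S_1\subseteq X\setminus V\qquad\text{and}\qquad T_1\subseteq V.
\end{equation}
This applies in particular to $(A,B)$. We consider three cases.

\textbf{Case 1.} There is some $z\in V\setminus B_1$. Then $D(z)\perp B$, so $X\setminus B\perp B$ by \eqref{eq:class}. By \eqref{eq:V}, the upward shift of $(X\setminus B,B)$ is included in $(X\setminus V,B_1)$. As $B_1$ is a final segment avoiding $z$, this pair is included in the basic pair $(X\setminus U(m),\up z)$. Hence $1_B$ is up-stable.

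\textbf{Case 2.} $B_1=V$ and there is some $z\notin V\cup A_1$. Then $A\perp X\setminus D(z)$, so $A\perp X\setminus A$ by \eqref{eq:class}. By \eqref{eq:V}, the upward shift of $(A,X\setminus A)$ is included in $(A_1,V)=(A_1,B_1)$. Hence $1_{X\setminus A}$ is up-stable.

\textbf{Case 3.} $(A_1,B_1)=(X\setminus V,V)$. Let $h$ be any admissible function separating $(A,B)$. By \eqref{eq:V}, the upward shift of each proper level pair of $h$ is included in $(A_1,B_1)$. Hence $h$ is up-stable.
\end{proof}

\begin{lemma}\label{lem:lattice}
The up-stable functions contain the constants and are closed under $\max$, $\min$, increasing affine maps and uniform limits.
\end{lemma}
\begin{proof}
Since shifts preserve finite unions, the relation ``$(A,B)$ is up-stable'' satisfies (S1) and (S2). So the first part of the proof of Lemma \ref{lem:admissible} applies. Each level pair of a uniform limit is included in a level pair of one of the approximating functions.
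\end{proof}

We say that an ordered pair $(f,g)$ of functions from $X$ into $[0,1]$ is \emph{linked} if
\begin{equation}\label{eq:link}
x<y\Rightarrow f(x)\leq g(y)\qquad\text{and}\qquad x\not<y\Rightarrow g(y)\leq f(x).
\end{equation}
The next lemma is in the spirit of the insertion theorem of Kat\v etov \cite{katetov}, and the passage from separation to insertion follows a standard pattern. Its point is that $g$ inherits the hypothesis made on $f$, so that the construction can be repeated indefinitely.

\begin{lemma}\label{lem:insertion}
For every up-stable $f:X\to[0,1]$ there is an up-stable $g$ such that $(f,g)$ is linked. Dually, for every down-stable $g:X\to[0,1]$ there is a down-stable $f$ such that $(f,g)$ is linked.
\end{lemma}
\begin{proof}
Call $g:X\to[0,1]$ \emph{$\varepsilon$-good} if it is up-stable and satisfies the two inequalities of \eqref{eq:link} with an error of at most $\varepsilon$.

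Let $N\geq1$. For $1\leq i\leq N$, the upward shift of $(\{f\leq(i-1)/N\},\{f\geq i/N\})$ is an up-stable pair of segments. By Lemma \ref{lem:urysohn} some up-stable $h_i$ separates it. Set $g_N:=\max_i\frac iN h_i$. If $x<y$, then $h_i(y)=1$ whenever $i/N\leq f(x)$, so $g_N(y)\geq f(x)-1/N$. If $x\not<y$, then $h_i(y)=0$ whenever $(i-1)/N\geq f(x)$, so $g_N(y)\leq f(x)+1/N$. With Lemma \ref{lem:lattice}, this shows that $g_N$ is $1/N$-good.

Now set $G_0:=g_1$ and
\[
G_{k+1}:=\max\bigl(G_k-2^{-k},\ \min(g_{2^{k+1}},\,G_k+2^{-k})\bigr).
\]
Suppose that $G_k$ is $2^{-k}$-good. Then $G_k(y)+2^{-k}\geq f(x)$ if $x<y$, and $G_k(y)-2^{-k}\leq f(x)$ if $x\not<y$. Hence $G_{k+1}$ is $2^{-k-1}$-good. Since $|G_{k+1}-G_k|\leq2^{-k}$, the sequence converges uniformly, and its limit is the required $g$.
\end{proof}

\section{Ladders and a proof of Theorem \ref{thm:general}}\label{sec:ladders}

The conditions are necessary by Lemma \ref{lem:necessary}. We now assume $(a)$, $(b)$ and $(c)$. In the first two subsections we also assume that the incomparability graph $Inc(P)$ is connected. We denote its distance by $d$, and we call a set \emph{bounded} if it has finite diameter. Every weak representation satisfies $|u(x)-u(y)|\leq d(x,y)$.

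\subsection{Averages and ladders}

\begin{lemma}\label{lem:limit}
A weak representation $u$ is admissible provided that, on each bounded set, it is a uniform limit of monotone admissible functions defined on $X$.
\end{lemma}
\begin{proof}
Let $s<t$. We may assume that there are $a,b$ with $u(a)\leq s$ and $u(b)\geq t$. The set $K:=\{u(a)-1\leq u\leq u(b)+1\}$ is a finite union of sets on which $u$ varies by less than $1$. These sets are antichains, so $K$ is bounded. Let $\varepsilon:=(t-s)/3$, and let $v$ be monotone and admissible with $|u-v|\leq\varepsilon$ on $K$. If $u(z)\leq s$, then either $z\in K$, or $z<a$ and $v(z)\leq v(a)$. In both cases $v(z)\leq s+\varepsilon$. Dually, $u(z)\geq t$ implies $v(z)\geq t-\varepsilon$. So the level pair of $u$ is included in a level pair of $v$.
\end{proof}

Let $(u_k)$ be a nonempty countable family of admissible weak representations. Fix $a\in X$ and positive numbers $\lambda_k$ with sum $1$. We call $\sum_k\lambda_k(u_k-u_k(a))$ an \emph{average} of the family. The series converges uniformly on bounded sets, and its sum is a weak representation. On the ball of radius $N$ around $a$, the functions $u_k-u_k(a)$ agree with their truncations at $\pm N$. Hence an average is admissible, by Lemmas \ref{lem:admissible} and \ref{lem:limit}.

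\begin{definition}
A \emph{ladder} is a sequence $(f_n)_{n\in\ZZ}$ of admissible functions such that every pair $(f_n,f_{n+1})$ is linked and $f_0$ takes both values $0$ and $1$.
\end{definition}

\begin{lemma}\label{lem:ladder}
The sum $u:=\sum_{n\geq0}f_n+\sum_{n<0}(f_n-1)$ of a ladder is an admissible weak representation. Moreover:
\begin{enumerate}
\item $u(x')-u(x)\geq f_0(x')-f_0(x)$ if $x\prec x'$;
\item $u(y)-u(x)-1\geq f_1(y)-f_0(x)$ if $x<y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f_0(a)=0$ and $f_0(b)=1$. If $x$ and $y$ are equal or incomparable, then $f_{n+1}(y)\leq f_n(x)$. Following paths in $Inc(P)$, we get $f_n(z)=0$ for $n\geq d(a,z)$, and $f_{-n}(z)=1$ for $n\geq d(b,z)$. So on each bounded set $u=-N+\sum_{n=-N}^Nf_n$ for all large $N$, and
\[
u(y)-u(x)-1=\sum_{n\in\ZZ}\bigl(f_{n+1}(y)-f_n(x)\bigr).
\]
All terms are nonnegative if $x<y$, and nonpositive if $x\not<y$. Hence $u$ is a weak representation and (2) holds.

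Let $x\prec x'$ and take $z$ as in \eqref{eq:trace}. In the first case $f_n(x)\leq f_{n+1}(z)\leq f_n(x')$, and in the second $f_n(x)\leq f_{n-1}(z)\leq f_n(x')$. So every $f_n$ is monotone. This gives (1), and $u$ is admissible by Lemmas \ref{lem:admissible} and \ref{lem:limit}.
\end{proof}

By Lemma \ref{lem:insertion}, applied repeatedly in both directions, every stable $h:X\to[0,1]$ taking the values $0$ and $1$ is the term $f_0$ of a ladder. We denote the sum of such a ladder by $u_h$.

\subsection{The connected case}\label{sub:connected}

\begin{claim}\label{claim:first}
There is an admissible weak representation $u$ such that, whenever $x<y$,
\begin{equation}\label{eq:margin}
u(x)<\inf u(X\setminus D(y))\qquad\text{and}\qquad \sup u(X\setminus U(x))<u(y).
\end{equation}
\end{claim}
\begin{proof}
Let $Q$ witness s-separability. We form a countable set $\mathcal H$ of stable functions, each taking the values $0$ and $1$. For all $q\prec q'$ in $Q$, take a function given by Lemma \ref{lem:two}. For each $q\in Q$ which is a greatest element of some $D(y)$, take a function given by Lemma \ref{lem:end}; note that $q$ determines the set $D(y)$. Do the dual for least elements of the sets $U(x)$.

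Let $x<y$. We show that some $h\in\mathcal H$ satisfies $h(x)<1$ and $h=1$ on $X\setminus D(y)$. The set $Q\cap D(y)$ is cofinal in $D(y)$. If $D(y)$ has a greatest element, it has one in $Q$, and we use the function from Lemma \ref{lem:end}. Otherwise there are $q,q'\in Q\cap D(y)$ with $x\prec q\prec q'$, and we use the function from Lemma \ref{lem:two}.

If $\mathcal H$ is empty, $P$ is therefore an antichain and we take $u$ constant. Otherwise let $u$ be an average of the $u_h$, $h\in\mathcal H$. Let $x,y,h$ be as above and $z\notin D(y)$. Then $x\prec z$, so $u_h(z)-u_h(x)\geq1-h(x)>0$ by Lemma \ref{lem:ladder}. The other members of the family are monotone. This gives the first inequality of \eqref{eq:margin}, and the second is dual.
\end{proof}

Fix such a $u$. Call a comparability $x<y$ \emph{tight} if $u(y)=u(x)+1$, and call $u(x)$ its \emph{value}. Let $C$ be the set of values of tight comparabilities.

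\begin{claim}\label{claim:second}
The set $C$ is countable. For every $c\in C$ there is an admissible weak representation $v_c$ such that $v_c(x)+1<v_c(y)$ for every tight comparability $x<y$ of value $c$.
\end{claim}
\begin{proof}
Let $a<b$ be tight, of value $c$. By \eqref{eq:margin} there is some $\varepsilon>0$ such that
\begin{align*}
u&\leq c\ \text{ on } D(b), & u&\geq c+\varepsilon\ \text{ on } X\setminus D(b),\\
u&\leq c+1-\varepsilon\ \text{ on } X\setminus U(a), & u&\geq c+1\ \text{ on } U(a).
\end{align*}
So $c$ is a point of $u(X)$ isolated from the right, and there are only countably many such points. Set
\[
f_n:=\theta\Bigl(\frac{u-c-n}{\varepsilon}\Bigr)\ \text{ for } n\leq0,\qquad
f_n:=\theta\Bigl(\frac{u-c-n+\varepsilon}{\varepsilon}\Bigr)\ \text{ for } n\geq1.
\]
These functions are admissible. For $n\neq0$ the pair $(f_n,f_{n+1})$ is linked because $u$ is a weak representation. We have $f_0=1_{X\setminus D(b)}$ and $f_1=1_{U(a)}$, and we check that this pair is linked too.

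Let $x<y$. Since $a<b$ and $P$ is an interval order, $x<b$ or $a<y$. Hence $f_0(x)\leq f_1(y)$. Now let $x\not<y$ and suppose that $f_1(y)>f_0(x)$, that is $a<y$ and $x<b$. From \eqref{eq:margin}, applied to $a<y$, we get $c=u(a)<u(x)$. This contradicts $u\leq c$ on $D(b)$.

So $(f_n)$ is a ladder; let $v_c$ be its sum. If $x<y$ is tight of value $c$, then $f_0(x)=0$ and $f_1(y)=1$, and (2) of Lemma \ref{lem:ladder} applies.
\end{proof}

Let $w$ be an average of $u$ and the $v_c$, $c\in C$. It is an admissible weak representation. For each $x<y$, at least one of the averaged functions increases by more than $1$ from $x$ to $y$. Hence $w(x)+1<w(y)$, and $w$ is a representation.

\subsection{The general case}\label{sub:general}
A poset is the linear sum of the connected components of its incomparability graph (see \cite[Section 6]{pz}). By regularity, the chain of components is isomorphic to an interval of $\ZZ$.

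Cut this chain into two nonempty parts, and let $I$ and $F$ be the unions of the lower and of the upper components. By regularity $I$ has a maximal element $x$ and $F$ has a minimal element $y$. We claim that $I\perp F$. Since $D(y)=I$, the pair $(A,B):=(\dn x,F)$ is basic. We have $I\subseteq A_1$ by the maximality of $x$. If $I\not\perp F$, then $F\subseteq B_1$, because $I\subseteq D(z)$ for all $z\in F$. This contradicts $A_1\perp B_1$ and proves the claim.

Each component $K$, with the induced separation, satisfies $(a)$, $(b)$ and $(c)$. Indeed, its trace is the restriction of $\preceq$, the set $Q\cap K$ witnesses s-separability, and the basic pairs and shifts computed in $K$ are included in those computed in $X$. So $K$ has an admissible representation $u_K$. If $K$ is not the last component, it has a maximal element, so $u_K$ is bounded above. Dually, $u_K$ is bounded below if $K$ is not the first. Adding constants, we may assume that $\sup u_K+2\leq\inf u_{K'}$ when $K'$ is the successor of $K$. The union $u$ of the $u_K$ is then a representation of $P$.

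Let $(S,T)$ be a level pair of $u$ with nonempty members. Let $K$ be the last component meeting $S$, and let $I$ and $F$ be the unions of the components below and above $K$. Then $S\subseteq I\cup(S\cap K)$ and $T\subseteq(T\cap K)\cup F$. We have $I\perp K\cup F$, $I\cup K\perp F$ and $S\cap K\perp T\cap K$. Hence $S\perp T$ by (S2). So $u$ is admissible, and Theorems \ref{thm:general} and \ref{thm:main} are proved. \hfill$\Box$

\section{Proofs of the corollaries, of Proposition \ref{prop:sharp} and of Theorems \ref{thm:gap} and \ref{thm:interval}}\label{sec:consequences}

\subsection{Proof of Corollary \ref{cor:metric}}
It suffices to combine Theorem \ref{thm:main} with the next lemma, which uses a device of Rader \cite{rader}.

\begin{lemma}\label{lem:base}
If $X$ has a countable base $(V_k)$ and the sets $D(x)$ and $U(x)$ are open, then $P$ is s-separable.
\end{lemma}
\begin{proof}
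Set $\phi(z):=\sum_{V_k\subseteq D(z)}2^{-k}-\sum_{V_k\subseteq U(z)}2^{-k}$. Then $z\preceq z'$ if and only if $\phi(z)\leq\phi(z')$. So each $V_k$ has a countable subset which is cofinal and coinitial in it. Let $Q$ be the union of these subsets. If $x<y$, then $x\in V_k\subseteq D(y)$ for some $k$, hence $x\preceq q<y$ for some $q\in Q$. The other half is dual.
\end{proof}

\subsection{Proof of Corollary \ref{cor:compatible}}\label{sub:compatible}
By Lemma \ref{lem:tracepair}, either version of $(c)$ implies that $\dn x$ and $\up x'$ have disjoint closures when $x\prec x'$. Since twins have the same neighbourhoods, the closure of $\dn x$ is then $\{z:z\preceq x\}$, and that of $\up x$ is $\{z:x\preceq z\}$. We assume this and show that the two versions of the conditions agree.

The quotient map from $X$ onto the chain of classes of twins is continuous for the order topology, and a chain is a normal space. Hence
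\begin{equation}\label{eq:normal}
\{z:z\preceq x\}\perp\{z:x'\preceq z\}\qquad\text{if } x\prec x'.
\end{equation}
Let $A$ be an initial segment and $B$ a final segment, with disjoint closures. Set $M:=X\setminus(A\cup B)$. If $M$ contains two classes, then $A\perp B$ by \eqref{eq:normal}. If $M$ is empty, $A$ is clopen. If $M$ is one class, then $A$ and $B$ are open and $M$ misses one of their closures, so $A$ or $B$ is clopen. In all cases $A\perp B$. Both notions of separation depend only on the closures of the sets, so they also agree when $A=\dn x$ or $B=\up y$. Thus they define the same shifts of basic pairs and the same condition $(c)$.

Finally suppose that $(a)$ holds and that $D(y)$ is open. If $D(y)$ has a greatest element, it is clopen. Otherwise it is the union of the countably many sets $\{h<1\}$, where $h$ is a continuous function witnessing \eqref{eq:normal} for two elements of $Q\cap D(y)$. In both cases it is a cozero set. The same holds for $U(x)$. \hfill$\Box$

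\subsection{Proof of Proposition \ref{prop:sharp}}
By duality assume $n\geq1$. Let
\[
X:=\{-1\}\ \cup\ \bigl(\,]-\tfrac12,\,n+\tfrac12[\ \setminus\{1,\dots,n-1\}\bigr),
\]
with the topology generated by the usual one and the set $X\cap[0,\infty[$. Put $x$ below $y$ if $y-x>1$ or $(x,y)=(-1,0)$. The order of the reals is included in the trace, so this is a semiorder. Its chains are finite and the sets $D(x)$ and $U(x)$ are open. So $(a)$ and $(b)$ hold, by Lemma \ref{lem:base}.

The identity is a continuous weak representation. By Lemma \ref{lem:shift}, all basic pairs are stable except possibly $(A,B):=(X\setminus U(-1),\up0)$. For this pair the same lemma gives $A_k\subseteq\,]-\infty,k]$ and $B_k\subseteq[k,\infty[$. Hence $A_k\perp B_k$ for all integers $k\notin X$. This also holds for $k=0$, since $A$ is clopen. It holds for $k=-1$, since $A\perp B$ means that $-1\notin B_{-1}$.

On the other hand, induction gives $]k-\frac12,k[\ \subseteq A_k$ and $]k,k+\frac12[\ \subseteq B_k$ for $1\leq k\leq n$. So $n\in\overline{A_n}\cap\overline{B_n}$. \hfill$\Box$

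\subsection{Proof of Theorem \ref{thm:gap}}
$(i)\Rightarrow(ii)$. The function $g$ is a continuous representation, and Lemma \ref{lem:shift} applies to each of the listed pairs.

$(ii)\Rightarrow(i)$. Let $\gamma$ be given by Debreu's lemma. We use the separation defined by the continuous nondecreasing functions on $S$. For an initial and a final segment of the chain $S$, it coincides with complete separation. Indeed, suppose that their closures are disjoint. Either two points lie between them and we use $\gamma$, or one of them is clopen, as in Subsection \ref{sub:compatible}. All the sets occurring in the shifts of the listed pairs are segments of the chain $S$. So these pairs are stable for the new separation.

Every basic pair is included in a listed pair, so $(c)$ of Theorem \ref{thm:general} holds. Condition $(a)$ holds because the identity is a representation. For $(b)$, let $(x_k)$ be cofinal in a nonempty set $D(y)$ for the order of the reals, and let $h_k$ be an admissible function separating $(S_{\leq x_k},S_{\geq y-1})$. Then $D(y)=\{\sum_k2^{-k}(h_k-1)<0\}$. The sets $U(x)$ are dual.

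It remains to make the representation strictly increasing. As the gaps of $\gamma(S)$ are open, every level pair of $\gamma$ with nonempty members is included in some $(S_{\leq x},S_{\geq y})$ with $x<y$ in $S$. So $\gamma$ is stable. In the proof of Claim \ref{claim:first} for a component $K$, add to $\mathcal H$ those functions $\theta((\gamma-r)/(r'-r))$, with $r<r'$ rational, which take the values $0$ and $1$ on $K$. They distinguish any two points of $K$. All the terms of all the ladders are admissible, hence nondecreasing. So the representation obtained is strictly increasing on each component, and therefore on $S$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:interval}}
Let $X^0\cup X^1$ be the topological sum of two copies of $X$. We write $x^i$ and $E^i$ for the copies of a point and of a set. Put $x^0$ below $y^1$ if $x<y$, with no other comparability. This is a semiorder $P'$.

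A representation $w$ of $P'$ gives the interval representation $u(y):=w(y^1)$, $v(x):=w(x^0)+1$. Conversely, we may assume that an interval representation takes its values in $]0,1[$, and then the same formulas define a representation $w$. Both passages preserve continuity. By Lemmas \ref{lem:necessary} and \ref{lem:base} and Theorem \ref{thm:main}, it suffices to prove, assuming $(b)$, that $(c)$ and $(d)$ together express the stability of the basic pairs of $P'$.

Let $x<y$. Up to duality, the basic pair to consider is
\[
A:=(L(x)\cup\{x\})^0,\qquad B:=(X\setminus D(y))^0\cup X^1.
\]
By $(b)$ we have $\{x\}\perp X\setminus D(y)$. So $(c)$ says exactly that the basic pairs are separated, and we assume it. The sets $A_{-1}$ and $B_2$ are empty, so only $(A_1,B_1)$ remains to be examined. By $(c)$, $A_1=X^0\cup(X\setminus U(x))^1$. Also $B_1=E^1$, where $E:=\{z:D(z)\not\perp X\setminus D(y)\}$.

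If some $x'$ belongs to $D(y)\setminus D(z)$, then $D(z)\subseteq L(x')$, so $z\notin E$ by $(c)$. Hence $E=R(y)$ if $D(y)$ is closed, and $E=\{z:D(y)\subseteq D(z)\}$ otherwise. In the first case $A_1\perp B_1$ by $(c)$.

Suppose that $D(y)$ is not closed. If $x<y$ is not a nose, some $y'\in U(x)$ has $D(y')\subsetneq D(y)$. Then $E\subseteq R(y')$, and again $A_1\perp B_1$ by $(c)$. If $x<y$ is a nose, then $E=U(x)$, so $A_1\perp B_1$ if and only if $U(x)$ is closed. This is $(d)$. \hfill$\Box$

\section{Ordered groups and proofs of Theorems \ref{thm:topgroup} and \ref{thm:threshold}}\label{sec:groups}

We use Lemma 3 of \cite{pz}: for a compatible order on a group $G$, the quasi-orders $\leq_{pred}$ and $\leq_{succ}$ are equal and compatible. In particular the twins of $e$ form a normal subgroup $K(G)$.

\subsection{Proof of Theorem \ref{thm:topgroup}}
Only sufficiency needs a proof. Passing to $G/K(G)$, we may assume that $\preceq$ is a total order. We apply Corollary \ref{cor:compatible}. The sets $U(x)=xU(e)$ and $D(x)=xU(e)^{-1}$ are open. The set $\dn x=\bigcap_{z\notin D(x)}(G\setminus U(z))$ is closed, and dually so is $\up x$. If $U(e)$ has a least element, then $\up e$ and $\dn e$ are open. So $G$ is discrete and there is nothing to prove.

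Otherwise no $U(x)$ has a least element and no $D(y)$ has a greatest one. Hence for every basic pair $(A,B)$ there is some $g\succ e$ such that $ag\preceq b$ for all $a\in A$ and $b\in B$. This property passes to $(\overline A,\overline B)$, so the closures are disjoint. By induction and duality it suffices to show that it passes to $(A_1,B_1)$.

Let $y\in A_1$ and $y'\in B_1$. Choose $a\in\overline A\setminus D(y)$ and $b\in\overline B\cap\overline{D(y')}$. From $ag\notin D(yg)$ and $ag\preceq b$ we get $b\notin D(yg)$. If $y'\prec yg$, there is some $z\in D(yg)\setminus D(y')$. Then $b\in\overline{D(y')}\subseteq\dn z\subseteq D(yg)$, a contradiction. So $yg\preceq y'$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:threshold}}
The next lemma restricts a product order of the kind considered in \cite[Example 5]{pz} to the graph of a homomorphism.

\begin{lemma}\label{lem:dense}
Let $\sqsubseteq$ be a compatible total order on a nontrivial group $G$, and let $\varphi:G\to\ZZ$ be a homomorphism. Suppose that for every $g\sqsupset e$ there is some $z$ with $e\sqsubset z\sqsubset g$ and $\varphi(z)=1$. Then $G$ has a compatible threshold order which is not total.
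\end{lemma}
\begin{proof}
Let $F:=\{g:\varphi(g)\geq2\}\cup\{g\sqsupset e:\varphi(g)=1\}$. This is a normal subsemigroup avoiding $e$, so there is a compatible order with $U(x)=xF$. Let $\sqsubseteq'$ be the compatible total order which compares first by $\varphi$ and then by $\sqsubseteq$. The set $F$ is a final segment for $\sqsubseteq'$, so $gF\subseteq F$ if $g\sqsupset'e$.

This inclusion is strict. If $\varphi(g)\geq1$, no $z\in F$ with $\varphi(z)=1$ belongs to $gF$. If $\varphi(g)=0$, the element $z$ of the hypothesis belongs to $F\setminus gF$. Hence $\leq_{succ}$ is the total order $\sqsubseteq'$, and our order is a threshold order. The kernel of $\varphi$ is an antichain. It is nontrivial, since the hypothesis gives infinitely many $z$ with $\varphi(z)=1$.
\end{proof}

\emph{Free groups.} Let $G$ be free on $\{t\}\cup S$, where $S$ is nonempty. Set $\varphi(t):=0$ and $\varphi:=1$ on $S$. The normal closure $N$ of $S$ is free on the elements $s_j:=t^{-j}st^j$, for $s\in S$ and $j\in\ZZ$. Let $N_k$ be generated by the $s_j$ with $j\leq k$, and let $\pi_k:N\to N_k$ be the retraction killing the other generators.

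Fix $s\in S$. Free groups are totally orderable \cite{mks}. Choose a compatible total order on $N_0$ for which $s_0$ is positive, and transport it to each $N_k$ by conjugation by $t^k$. For $g\in N\setminus\{e\}$ let $k(g)$ be the least $k$ with $\pi_k(g)\neq e$, and declare $g$ positive if $\pi_{k(g)}(g)$ is positive. This lexicographic order on $N$ is compatible and invariant under conjugation by $t$. So it extends to a compatible total order $\sqsubseteq$ on $G$ in which $N$ is convex. For every $g\sqsupset e$ we have $e\sqsubset s_j\sqsubset g$ for large $j$. Lemma \ref{lem:dense} applies.

\emph{The Thompson group.} View $\FF$ as the group of dyadic piecewise linear homeomorphisms of $[0,1]$ \cite{cfp}. For $g\neq e$ let $[0,p(g)]$ be the largest interval starting at $0$ which $g$ fixes pointwise. Declaring $g$ positive if its right slope at $p(g)$ exceeds $1$ gives a well known compatible total order. Let $\varphi(g)$ be the logarithm in base $2$ of the slope at $1$. Given $g\sqsupset e$, choose $z$ with $p(z)>p(g)$ and with slope $2$ both at the right of $p(z)$ and at $1$. Then $e\sqsubset z\sqsubset g$ and $\varphi(z)=1$. Lemma \ref{lem:dense} applies.

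\emph{The group $BS(1,2)$.} This is the group of maps $r\mapsto2^nr+a$, with $n\in\ZZ$ and $a\in\ZZ[\frac12]$. It is totally ordered by comparing values at large $r$. Let $T$ be the subgroup of translations. Consider a compatible threshold order, with trace $\preceq$. Then $F:=U(e)$ is a normal final segment.

The group $T$ is abelian of rank one, so it is archimedean and each of its nontrivial subgroups is coinitial in it. If $g\notin T$, the conjugates of $g$ by translations form a coset $gT'$ of a nontrivial subgroup $T'$ of $T$. Hence \emph{a normal final segment which contains some $g\notin T$ contains $gT$.}

If $F\cap T$ were empty, $F$ would be a union of cosets of $T$, and all translations would be twins. So $F$ contains a translation. Conjugation can halve a translation, so $F$ contains every translation $\tau\succ e$. Fix such a $\tau$, and let $g\succ e$ with $g\notin T$. The normal final segment $\{h:h\succ e\}$ contains $g\tau^{-1}$. So $g\succ\tau$, and $g\in F$. Thus $F=\{g:g\succ e\}$, and the order is total. \hfill$\Box$

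\medskip

The proof of Theorem \ref{thm:main} relies on the fact that each term of a ladder is constrained only by its two neighbours. This is no longer true when there are several thresholds.

\begin{problem}
Let $\alpha>1$. Which pairs of semiorders on a topological space can be represented by one continuous function, with thresholds $1$ and $\alpha$ respectively?
\end{problem}

\end{document}
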